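\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\kf}{\kappa_\varphi}
\newcommand{\kp}{\kappa_\psi}
\newcommand{\db}{\bar\partial}
\newcommand{\para}[1]{\medskip\noindent #1.\quad}
\newcommand{\sub}[2]{\medskip\noindent #1.\ \emph{#2.}\quad}

\begin{document}
\title{Sets of uniqueness for series with\\ a smooth anti-analytic part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe, by one geometric inequality, the sets that can carry a trigonometric series with a smooth anti-analytic half. We also find how the critical size of the singular set of a null-series depends on this smoothness, which answers a question of Kozma and Olevski\u\i.
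\end{abstract}

\section{Introduction}

\para{1.1}
Write $e_n(z)=e^{2\pi inz}$, and split a series $S=\sum c(n)e_n$ on $\T=\R/\mathbb Z$ into its analytic and anti-analytic halves,
\[
F(z)=\sum_{n\ge0}c(n)e_n(z)\quad(z=x+iy,\ y>0),\qquad f(x)=\sum_{n<0}c(n)e_n(x).
\]
A nontrivial series converging to zero almost everywhere is a \emph{null-series}. By Privalov's theorem its half $f$ cannot vanish. Kozma and Olevski\u\i\ \cite{KO06} found how smooth $f$ can be: for regular $\omega$, a null-series with
\begin{equation}\label{om}
c(-n)=O(e^{-\omega(\log n)}),\qquad n\to+\infty,
\end{equation}
exists exactly when $\sum1/\omega(n)=\infty$.

That theorem treats all sets of measure zero at once. The central problem of the theory of uniqueness is to decide \emph{which} sets carry such a series. For unrestricted series the answer depends on arithmetic, and no geometric description exists \cite{KS94}, \cite{KL87}. With a condition on $f$, two partial answers are known.

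First, Khrushchev \cite{Kh78} proved that a closed set supports a nonzero \emph{measure} with $f\in C^\infty$ if and only if it contains a compact set of positive length whose complementary arcs $J$ satisfy $\sum|J|\log(1/|J|)<\infty$. This says nothing about null-series. Second, the critical size of the support of a distribution with $f\in L^2$ is given by the Hausdorff gauge $t\log(1/t)$; see \cite{KO13a}, and the underlying theorems in \cite{Da77}, \cite{Br92}. In \cite[\S4]{KO13b} Kozma and Olevski\u\i\ ask how the critical size depends on the order of smoothness.

We describe the sets themselves, and then answer this question.

\para{1.2}
Smoothness and growth will be measured by continuous nonincreasing weights $\ph,\psi:(0,1]\to[1,\infty)$. We assume, for some $\alpha<1$, that
\begin{gather}
\psi\le\ph,\qquad \ph(t)\ge c\log(1/t),\qquad t\ph(t)\text{ and }t^\alpha\psi(t)\text{ are nondecreasing},\label{w1}\\
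\psi\big(t\psi(t)/\ph(t)\big)\le C\psi(t).\label{w2}
\end{gather}
Let $t_n$ be the root of $\ph(t)=nt$ (with $t_n=1$ if $n<\ph(1)$), and put $\rho(n)=\ph(t_n)$. The class $\cS(\ph,\psi)$ consists of the series which satisfy, for some $c,C>0$,
\begin{equation}\label{class}
\sum_{m\ge n}|c(-m)|\le Ce^{-c\rho(n)},\qquad |F(x+iy)|\le e^{C\psi(y)}\quad(0<y\le1).
\end{equation}
The main case is $\psi(t)=2+\log(1/t)$, written $\psi=\log$. Then (\ref{w2}) is automatic, and the condition on $F$ says just that $S$ is a distribution. The function $\rho$ runs through all regular rates from $\log n$ to $\sqrt n$.

We say that $S$ \emph{vanishes at} $x$ if $F$ has the nontangential limit $-f(x)$ there. By Abel's theorem this happens wherever the series converges to zero. A closed set $A$ \emph{supports} $S$ if $F$ extends continuously to $\T\setminus A$ and equals $-f$ there. For distributions this is the usual notion. The complementary arcs of a compact set are called its \emph{gaps}.

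\medskip\noindent\emph{Definition.}
A nonempty compact set $K\subset\T$ is \emph{massive} if there is an $M$ with the following property. Whenever finitely many gaps $J_1,\dots,J_n$ of $K$ are removed from $\T$, the remaining closed arcs $I_1,\dots,I_n$ satisfy
\begin{equation}\label{mass}
\sum_i|J_i|\,\ph(|J_i|)\le M\sum_i|I_i|\,\psi(|I_i|).
\end{equation}
An arc reduced to a point contributes zero. The whole circle is massive.

\begin{thm}\label{closed}
A closed set supports a nonzero series in $\cS(\ph,\psi)$ if and only if it contains a massive set.
\end{thm}

\begin{thm}\label{meas}
Let $E\subset\T$ be measurable. There is a nonzero series in $\cS(\ph,\psi)$ vanishing a.e.\ on $E$ if and only if there is a massive set $K$ with $|K\cap E|=0$.
\end{thm}

Here are the principal special cases.

(a) For $\psi\equiv1$, massive means that $|K|>0$ and $\sum|J|\ph(|J|)<\infty$. This is Khrushchev's condition.

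(b) For $\psi=\log$, massive sets of measure zero exist exactly when $\sum1/(n\rho(n))=\infty$; see \S2.3. So Theorem \ref{meas} with $E=\T$ is the threshold of \cite{KO06}.

(c) Fix $k\ge1$. A closed set supports a nonzero distribution with $f\in C^k$ if and only if it contains a set which is massive for $\ph=\psi=\log$. In particular the answer does not depend on $k$. For $f\in C^\infty$ one needs massiveness for some $\ph$ with $\ph(t)/\log(1/t)\to\infty$.

(d) For $\ph(t)=C/t$, that is, $\rho(n)\approx\sqrt n$, (\ref{mass}) gives $n\le Cn^\alpha$. So $K$ has finitely many gaps, and the criterion is that the set contain an arc. The same is then true for faster decay, as long as it is not quasi-analytic. Compare Malman's clumping theorem \cite{Ml23}. Quasi-analytic decay is covered by the theorems of Beurling and Borichev \cite{Bo88}.

\para{1.3}
Convergence requires $c(n)\to0$, and here arithmetic comes back: some massive sets carry no convergent series of the class (\S3.4). A generic conformal change of variable removes this obstruction. Identify $\T$ with the boundary of the unit disk $\D$, and let $m_w(\zeta)=(\zeta-w)/(1-\bar w\zeta)$.

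\begin{thm}\label{mob}
Let $\psi=\log$, let $\ph(t)/\log(1/t)\to\infty$, and let $A\subset\T$ be closed. If $A$ contains a massive set, then for almost every $w\in\D$ some nonzero series in $\cS(\ph,\psi)$ converges to zero everywhere outside $m_w(A)$. Otherwise this happens for no $w$.
\end{thm}

The last theorem gives the critical size. Let $\omega$ be a positive function on $[1,\infty)$ such that $\omega(\tau)/\tau$ is nondecreasing with limit in $(\frac12,\infty]$, and $\omega(\tau)/\tau^2$ is nonincreasing. Let $\Lambda_\gamma$ be the Hausdorff measure with gauge
\[
h_\gamma(t)=t\,e^{\gamma\Omega(\log1/t)},\qquad \Omega(\tau)=\int_1^\tau\frac{d\sigma}{\omega(\sigma)}.
\]

\begin{thm}\label{size}
Assume $\sum1/\omega(n)=\infty$.

{\rm(i)} If $\gamma>\frac12$, a series satisfying {\rm(\ref{om})} and converging to zero outside a compact set $K$ with $\Lambda_\gamma(K)=0$ is trivial.

{\rm(ii)} If $\gamma<\frac12$, there is a nontrivial series satisfying {\rm(\ref{om})} and converging to zero outside a compact set $K$ with $|K|=\Lambda_\gamma(K)=0$.
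\end{thm}

Thus for $c(-n)=O(n^{-s})$, $s>\frac12$, the critical gauge is
\[
t\,\big(\log(1/t)\big)^{1/(2s)}.
\]
As $s\to\frac12$ it becomes the gauge of the $L^2$ case. The example in (ii) is explicit and uses no randomness. We do not decide the case $\gamma=\frac12$.

\section{Preliminaries}

\para{2.1}
The letters $c,C$ denote positive constants which may depend on the weights. Put $\kf(t)=t\ph(t)$ for $t\le1$ and $\kf(t)=\kf(1)$ for $t>1$, and write $\kf(I)$ for $\kf(|I|)$. Define $\kp$ in the same way. Both functions are nondecreasing and subadditive. By (\ref{w1}),
\begin{equation}\label{reg}
\kp(\lambda t)\le\lambda^{1-\alpha}\kp(t)\quad(\lambda,t\le1),\qquad \int_0^t\psi\le C\kp(t).
\end{equation}
All functions on the half-plane are $1$-periodic, and area integrals are over one period.

\para{2.2}
Let $P_y(s)=y/(\pi(s^2+y^2))$ and $\Pi_y=-P_y'$. For a bounded measurable periodic real function $\mu$, put
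\begin{equation}\label{poi}
u(x+iy)=\int_0^\infty\big(\mu(x+s)-\mu(x-s)\big)\Pi_y(s)\,ds.
\end{equation}
This is the Poisson integral of the distribution $\mu'$. It has mean zero on each horizontal line. Its conjugate $\tilde u$ is normalized to vanish at $i\infty$. On any half-plane $y\ge y_1>0$ we have $|u+i\tilde u|\le C(y_1)\|\mu\|_\infty$. Direct integration gives
\begin{equation}\label{ker}
\int_d^\infty\Pi_y=P_y(d),\quad \int_0^\infty2s\,\Pi_y=1,\quad \int_0^y2s\,\Pi_y>\frac16,\quad \int_d^\infty2s\,\Pi_y\le\frac{2y}d.
\end{equation}

\begin{lem}\label{P}
Suppose $\mu(b)-\mu(a)\le A\kf(b-a)$ for all $a<b$. Then $u\le2A\ph(y)$ for $y\le1$, and for $d\le1$ the part $s>d$ of {\rm(\ref{poi})} is at most $2A\ph(d)y/d$. The same holds for $\psi$.
\end{lem}

This follows from (\ref{ker}), since $\kf(2s)\le\kf(y)+2s\ph(y)$, and $\kf(2s)\le2s\ph(d)$ for $s>d$.

\sub{2.3}{Massive sets}
Massiveness is preserved by bi-Lipschitz maps of $\T$. A Hausdorff limit $K$ of sets $K_j$ which are massive with the same $M$ is massive. Indeed, any finitely many gaps of $K$ are limits of distinct gaps of $K_j$.

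To decide when a massive set can have measure zero, define $R(t)\in[t,1]$ by $\kp(R(t))=\min\{\kf(t),\kp(1)\}$, and put
\[
\psi_*(t)=\psi(R(t)),\qquad \eta(\delta)=\int_0^\delta\psi_*\,d(1/\ph).
\]

\begin{lem}\label{conv}
Let $\eta(1)<\infty$ and let $K$ be massive. Then $|K|>0$, and the gaps of length at most $\delta$ have total length at most $C(M)\eta(\delta)$.
\end{lem}

\begin{proof}
Put $B(t)=\sum_{|J|>t}\kf(J)$ and $V(t)=|K|+\sum_{|J|\le t}|J|$. Apply (\ref{mass}) to the $n$ gaps longer than $t$. For any $r$ we have $\kp(I)\le\kp(r)+|I|\psi(r)$. By (\ref{reg}) we can take $r=c(M)R(t)$ with $M\kp(r)\le\frac12\kf(t)$. Then $Mn\kp(r)\le\frac12B(t)$, so $B(t)\le C(M)\psi_*(t)V(t)$. Hence
\[
V(\delta)-|K|=\sum_{|J|\le\delta}\frac{\kf(J)}{\ph(|J|)}\le\int_0^\delta B\,d(1/\ph)\le C(M)\eta(\delta)V(\delta).
\]
This gives the second claim, and also $|K|\ge V(\delta)/2$ for small $\delta$. Finally $V(\delta)>0$, because a finite set is not massive.
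\end{proof}

\begin{lem}\label{div}
If $\eta(1)=\infty$, there is a massive set of measure zero.
\end{lem}

\begin{proof}
Let $K_0=\T$. To get $K_i$, cut the arcs of $K_{i-1}$ into pieces of length $r_i$, delete from each piece an initial part of length $q_ir_i$ (a \emph{hole}), and keep the closed remainder. We claim that $K=\bigcap K_i$ is massive if
\begin{equation}\label{cantor}
q_i\le\tfrac12,\qquad \psi(r_{i+1})\ge10\psi(r_i),\qquad q_i\ph(q_ir_i)\le A\psi(r_i).
\end{equation}
Let the measure $\nu_i$ have density $-\ph(q_jr_j)$ on the holes of each step $j\le i$, and constant density $m_i$ on $K_i$. Here $m_0=0$ and $(1-q_i)m_i=m_{i-1}+q_i\ph(q_ir_i)$. So $\nu_i-\nu_{i-1}$ has mass zero on each piece of step $i$, and $m_i\le3A\psi(r_i)$ by induction.

Given $n$ and an arc $L$, let $i\le n$ be the last index with $r_i\ge|L|$, or $0$ if there is none. At each later step, $L$ covers at most two pieces partially. Since $r_{j+1}\le r_j/10$, (\ref{reg}) gives
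\[
\nu_n(L)\le m_i|L|+2\sum_{i<j\le n}m_jr_j\le CA\kp(L).
\]
A gap $J$ of $K_n$ is a union of holes, so $\nu_n(J)\le-\kf(J)$. As $\nu_n(\T)=0$, each $K_n$ satisfies (\ref{mass}) with $M=CA$. The claim follows.

Now $\psi_*$ is unbounded. For large $i$ choose $s_i$ with $\psi_*(s_i)=100^i$, and let $R_i=R(s_i)$. Then $R_{i+1}\le R_i/100$, so we can choose $r_i\in[R_i/2,R_i]$ dividing the length of the arcs of the previous step. Take
\[
q_i=\frac{s_i}{2R_i}=\frac{\psi_*(s_i)}{2\ph(s_i)}.
\]
Then (\ref{cantor}) holds with $A=2$. Also $\eta(1)=\infty$ gives $\sum q_i=\infty$, so $|K|=0$.
\end{proof}

Let $\psi=\log$. Then $\psi/2\le\psi_*\le\psi$ wherever $\ph(t)\le t^{-1/2}$. Elsewhere $\psi\le2+2\log\ph$, and this part of $\int\psi\,d(1/\ph)$ is finite. By Fubini's theorem, $\eta(1)<\infty$ is therefore equivalent to $\int_0^1dt/(t\ph(t))<\infty$. The substitution $n=\ph(t)/t$ turns this into $\sum1/(n\rho(n))<\infty$, as stated in \S1.2(b).

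\sub{2.4}{Known results}
We use Privalov's theorem: an analytic function with nontangential limit zero on a set of positive measure vanishes identically. We also use the following form of Riemann's theory \cite{KS94}.

\medskip\emph{A trigonometric series converges to zero at every point of an open arc if and only if $c(n)\to0$ and the corresponding distribution vanishes on the arc.}\medskip

For Theorem \ref{mob} we need H\"ormander's version of the Carleson--Sj\"olin estimate \cite[Theorem 1.2]{H73}.

\medskip\emph{Let $\Theta(w,t)$ be smooth and real on $\R^2\times\R$, and let $a\in C_0^\infty$. Suppose that $\partial_t\nabla_w\Theta$ and $\partial_t^2\nabla_w\Theta$ are linearly independent on the support of $a$. Then for $q>4$,}
\begin{equation}\label{hor}
\Big\|\int e^{in\Theta(w,t)}a(w,t)g(t)\,dt\Big\|_{L^q(dw)}\le Cn^{-2/q}\|g\|_\infty.
\end{equation}

Expanding $a$ in a Fourier series shows that $C$ is uniform when $a$ has fixed support and stays bounded in $C^\infty$.

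Several ideas below have earlier sources. Exponentiating a harmonic function which is very negative over the gaps is the scheme of \cite{KO06}. One-sided bounds on increments, and their study by linear programming, come from Korenblum \cite{Ko75}, \cite{Ko77}. Proving uniqueness with analytic multipliers is Khrushchev's method, later simplified by Makarov \cite{Mk91}; see \cite{HJ94}. Almost analytic extension is due to Dyn'kin \cite{Dy93}. For recent work on Khrushchev's theorem, concerned with measures and with weighted $\ell^2$ spaces, see \cite{LM21}, \cite{LP26}, \cite{BLM26}.

\section{Construction of series with a given support}

\para{3.1}
The sufficiency in Theorems \ref{closed} and \ref{meas}, and in \S1.2(c), is contained in the following statement.

\medskip\noindent\textsc{Theorem \ref{closed}$'$.}
\emph{Let $K$ be massive. For every large $\lambda$ it supports a nonzero $S\in\cS(\ph,\psi)$ with $|F|\le C_\lambda e^{4M\lambda\psi(y)}$. Given $k$, we have $f\in C^k$ if $\lambda$ is large enough. If $\ph(t)/\log(1/t)\to\infty$, every $\lambda>0$ is allowed.}\medskip

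For $K=\T$ take $S=1$. Otherwise assume $0\in K$, and write $d(x)=d(x,K)$. We first turn (\ref{mass}) into a harmonic function. Then we exponentiate it, cut the result off over the gaps, and correct the small loss of analyticity.

\sub{3.2}{The harmonic function}
Give an interval $L\subset[0,1]$ the price $-\kf(L)$ if its interior is a gap of $K$, and the price $M\kp(L)$ otherwise. Let $\mu_0(t)$ be the infimum of the total price over all finite partitions of $[0,t]$, with $\mu_0(0)=0$. By (\ref{mass}) and subadditivity, $\mu_0(1)\ge0$. Appending an interval to a partition shows that
\[
\mu_0(b)-\mu_0(a)\le M\kp(b-a)\qquad(a<b).
\]
In particular $\mu_0$ is bounded. In the same way, $w_J:=\mu_0(a)-\mu_0(b)\ge\kf(J)$ for each gap $J=(a,b)$.

Let $\mu_1=\mu_0$ on $K$. On a gap $J=(a,b)$ put
\[
\mu_1(t)=\mu_0(a)-\frac{w_J}3-\frac{w_J}3\cdot\frac{\int_a^t\psi(d(x))\,dx}{\int_a^b\psi(d(x))\,dx}.
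\]
So $\mu_1$ drops by $w_J/3$ at each end of $J$. Inside $J$ its slope is at most $-c\psi(d(t))$, by (\ref{reg}) and $\psi\le\ph$. Since $\mu_1$ decreases on each closed gap, its increments obey the same upper bound as those of $\mu_0$. This bound makes $\mu_1$ upper semicontinuous from the right, hence measurable.

Extend $\mu(t)=\mu_1(t)-\mu_0(1)t$ periodically. Then $\mu(b)-\mu(a)\le2M\kp(b-a)$ for all real $a<b$. Define $u$ by (\ref{poi}). Lemma \ref{P} gives
\begin{equation}\label{uup}
u(x+iy)\le4M\psi(y),\qquad y\le1.
\end{equation}

Let $x\notin K$, $d=d(x)$ and $y\le d$. For $s<d$ the increment in (\ref{poi}) is at most $-cs\psi(d)$. For $s>d$ the interval $[x-s,x+s]$ contains one of the two drops, so the increment is at most $4M\kp(2s)-\kf(d)/3$. By (\ref{ker}),
\[
u(x+iy)\le-c\psi(d)+8M\psi(d)\frac yd-\frac{\ph(d)}{6\pi}\cdot\frac yd.
\]
Fix a small $\theta>0$ such that the second term is at most half the size of the first when $y\le\theta d$. Since $\ph(d)\ge\ph(y)y/d$, we get
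\begin{equation}\label{udown}
u\le-c\quad\text{for }y\le\theta d(x),\qquad u\le-c\ph(y)\quad\text{for }\tfrac12\theta d(x)\le y\le\theta d(x).
\end{equation}

\sub{3.3}{The series}
Let $\chi$ be the function $2-\theta d(x)/y$, truncated to take values in $[0,1]$, and put
\[
H=\chi\,e^{\lambda(u+i\tilde u)}.
\]
The gradient of $\chi$ is $O(1/y)$, and it vanishes outside the second region in (\ref{udown}). Hence, for $\lambda$ as in the theorem,
\[
|\db H|\le Cy^{-1}e^{-c\lambda\ph(y)}\le C_\lambda e^{-c\lambda\ph(y)/2}.
\]
The function $\cot\pi z-i$ is a periodic fundamental solution of $\db$. In the lower half-plane it equals $2i\sum_{n\ge1}e_{-n}(z)$. Let $U$ be its convolution with $\db H$, extended by zero to $y\le0$. Then $U$ is bounded and continuous, and for $y<0$
\[
U=\sum_{n\ge1}c(-n)e_{-n},\qquad c(-n)=2i\iint e_n\,\db H.
\]
Split the last integral at $y=Lt_n$, where $L=\max\{1,\sqrt\lambda\}$. Above this level $ny\ge L\rho(n)$ for large $n$, and below it $\ph(y)\ge\rho(n)/L$. Thus
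\[
|c(-n)|\le C_\lambda\exp\big(-c\min\{\lambda,\sqrt\lambda\}\rho(n)\big).
\]
We have $\log n\le2\log(1/t_n)+C$. So $\rho(n)\ge c\log n$, and $\rho(n)/\log n\to\infty$ in the last case of the theorem. Hence $f=U|_\T$ has the required smoothness.

The function $F=H-U$ is analytic for $y>0$ and bounded at infinity. By (\ref{uup}) it has the required growth. Near each point of a gap $H=0$, so $F=-f$ on the gaps. Thus $K$ supports the series $S$ with halves $F$ and $f$.

Suppose $S=0$. Then $H=U$ is bounded and tends to zero at the boundary. It follows that $u$ is bounded above, since $u<0$ wherever $\chi\ne1$. As $y\to0$ we have $u(x+iy)\to-\infty$ for $x\in K$, and $\limsup u(x+iy)\le-c$ for $x\notin K$. By Fatou's lemma this contradicts $\int_\T u(x+iy)\,dx=0$. Theorem \ref{closed}$'$ is proved.\qed

\sub{3.4}{Proof of Theorem \ref{mob}}
If a nonzero series of the class converges to zero outside $m_w(A)$, then $m_w(A)$ supports it. By the necessity in Theorem \ref{closed}, proved in \S4, $m_w(A)$ contains a massive set. So does $A$.

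Conversely, let $K\subset A$ be massive. Take $S$ from Theorem \ref{closed}$'$ with $\lambda$ so small that, in the variable $\zeta=e^{2\pi iz}$,
\[
|F(\zeta)|\le C(1-|\zeta|)^{-1/10}.
\]
Put $g=m_w^{-1}$. Up to an additive constant, $F\circ g$ and $f\circ g$ are the halves of a nonzero series supported by $m_w(K)$.

The smoothness of $f$ is preserved. Fix $r\in(|w|,1)$. The coefficient of $\zeta^{-k}$ in $g^{-n}$ is at most $\min\{1,r^kC^n\}$. Splitting $\sum c(-n)g^{-n}$ at $n=ck$, we bound the corresponding coefficient of $f\circ g$ by $Cr^{k/2}+Ce^{-c\rho(k)}$. So the new series is in $\cS(\ph,\psi)$.

It remains to show that the Taylor coefficients $b_n(w)$ of $F\circ g$ tend to zero for almost every $w$. Let $w$ range over a compact subset of $\D$, let $n$ be large, and put $r=1-1/n$. Then
\[
b_n(w)=\frac1{2\pi i}\int_{|\zeta|=r}F(\zeta)\frac{m_w'(\zeta)}{m_w(\zeta)^{n+1}}\,d\zeta
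=\int_0^{2\pi}e^{-in\Theta(w,t)}a_n(w,t)F(re^{it})\,dt,
\]
where $\Theta=\arg m_w(e^{it})=t+2\operatorname{Im}\log(1-we^{-it})$. The amplitudes $a_n$ are bounded in $C^\infty$, because $n\log\big(m_w(e^{it})/m_w(re^{it})\big)$ is.

Up to a fixed invertible linear map, $\nabla_w\Theta$ is $1/(w-e^{it})$. As $t$ varies, this point moves along a circle with nonzero speed. So (\ref{hor}) applies, after a partition of unity. With $q=5$ it gives
\[
\int|b_n(w)|^5\,dw\le Cn^{-2}n^{1/2}.
\]
Hence $\sum|b_n(w)|^5<\infty$ for almost every $w$, and \S2.4 gives the convergence.\qed

\medskip\noindent\emph{Remark.}
One cannot replace ``almost every $w$'' by ``every $w$''. Let $\ph(t)\approx\log(1/t)\log\log(1/t)$. In the proof of Lemma \ref{div} take $r_i=1/N_i$ with $N_i=2^{100^i}$, and let $q_i\approx1/i$ be a power of $\frac12$. Then (\ref{cantor}) holds, so $K$ is massive, and $N_iK$ misses the arc $(0,q_i)$.

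Let $K$ support a series of the class with bounded coefficients, and fix $k$. Write $q=q_i$. The distribution $\sum_nc(k+nN_i)e_n$ vanishes on $(0,q)$. Its analytic half $F_i$ is $O(1/y)$, and on $(0,q)$ it is at most $\delta=Ce^{-c\rho(N_i)}$. Apply the two-constants theorem to $(z-q/4)(z-3q/4)F_i(z)$ in the half-disk over $[q/4,3q/4]$. It gives $|F_i|\le Cq^{-2}\delta^c$ on a segment of length $q/8$ at height $q/8$. Averaging $\log|F_i|$ over the line at this height, we get
\[
\log|c(k)|\le C\log(1/q_i)-cq_i\rho(N_i)\to-\infty.
\]
So the series is trivial.

\section{Uniqueness}

\para{4.1}
We now prove the necessity in Theorems \ref{closed} and \ref{meas}. If the closed set is $\T$, or if $|E|=0$, take $K=\T$. Otherwise Privalov's theorem shows that $f\ne0$. So fix $S\in\cS(\ph,\psi)$ and $l\ge1$ with $c(-l)\ne0$. Constants in this section may depend on $S$.

The core of the proof is Lemma \ref{alt}. It says that a set either contains a massive set, or admits an analytic multiplier which suppresses $F$ above it. We shall see that the second possibility contradicts $c(-l)\ne0$.

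\begin{lem}\label{ext}
There are $c_1>0$ and a bounded continuous extension $f^*$ of $f$ to $y\ge0$, locally Lipschitz for $y>0$ and zero for $y\ge1$, such that
\[
|\db f^*|\le Cy^{-1}e^{-c_1\ph(y)}.
\]
For each $Y\le1$ there is a trigonometric polynomial $f_Y$ with $|f_Y|\le C$ and $|f^*-f_Y|\le Ce^{-c_1\ph(Y)}$ in the strip $0\le y\le Y$.
\end{lem}

\begin{proof}
Let $c_0$ be the constant $c$ in (\ref{class}), and put $a_n=|c(-n)|e^{c_0\rho(n)/2}$. Grouping terms by the integer part of $\rho(n)$ gives $\sum_{\rho(n)\ge r}a_n\le Ce^{-c_0r/2}$. Let $\theta=\min\{\frac12,c_0/8\pi\}$. Let $\chi$ equal $1$ on $[0,1]$, vanish on $[2,\infty)$, and be linear in between. Put
\[
f^*(z)=\sum_{n\ge1}c(-n)e_{-n}(z)\,\chi\Big(\frac y{\theta t_n}\Big),\qquad f_Y=\sum_{\theta t_n\ge Y}c(-n)e_{-n}.
\]
The $n$th term of $f^*$ is at most $a_n$. Its $\db$ is at most $a_n/y$, and vanishes unless $\theta t_n\le y$. By (\ref{w1}), $\theta t_n\le y$ implies $\rho(n)\ge\theta\ph(y)$. All the claims follow, with $c_1=c_0\theta/2$.
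\end{proof}

Put $H=F+f^*$ and $c_2=c_1/10$. Call a compact set $E_1$ \emph{quiet} if, for some $y_0>0$,
\begin{equation}\label{quiet}
|H(x+iy)|\le e^{-c_2\ph(y)}\qquad\text{whenever }d(x,E_1)\le y\le y_0.
\end{equation}
The next lemma is a variant of an argument in \cite[\S4.3]{KO06}.

\begin{lem}\label{Q}
If $A$ supports $S$, every compact subset of $\T\setminus A$ is quiet. If $S$ vanishes a.e.\ on $E$, then $E$ contains quiet sets of measure arbitrarily close to $|E|$.
\end{lem}

\begin{proof}
We choose compact sets $E_1\subset E_0$ with two properties. First, $F$ is continuous on the closure of $\mathcal P=\{y>d(x,E_0)\}$ and equals $-f$ on $E_0$. Second, the Poisson integral $w$ of the indicator of $\T\setminus E_0$ tends to zero, as $y\to0$, uniformly in the region $d(x,E_1)\le y$. In the first case of the lemma, take for $E_0$ a small closed neighborhood of the given set $E_1$. In the second, use Fatou's theorem and apply Egorov's theorem twice.

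On $\mathcal P\cap\{y<Y\}$ we have $|F+f_Y|\le C_0$, and on $E_0$ we have $|F+f_Y|\le C_0e^{-c_1\ph(Y)}$. Here $C_0$ depends on $E_0$ but not on $Y$. On $\partial\mathcal P\setminus E_0$ we have $w\ge\frac12$. The maximum principle in $\mathcal P\cap\{y<Y\}$ gives
\[
\log|F+f_Y|\le\log C_0-c_1\ph(Y)\,(1-2w-y/Y).
\]
Use this with $Y=4y$ at points where $w\le\frac18$. Since $\ph(4y)\ge\ph(y)/4$, we get $|H|\le(C_0+C)e^{-c_1\ph(y)/8}$. This gives (\ref{quiet}) for small $y$.
\end{proof}

\sub{4.2}{An alternative}
Divide $[0,1]$ into $N$ equal closed \emph{cells}. An interval made of cells is a \emph{block}.

\begin{lem}\label{alt}
Let $B$ be a union of cells and let $\eps>0$. At least one of the following holds.

{\rm(i)} $B$ contains a massive set with $M=4/\eps^2$.

{\rm(ii)} $B$ is covered by disjoint blocks $I$ with $|I|\le C\eps^2$, and there is a real $\nu\in L^1(\T)$ of mean zero such that
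\[
\int_L\nu\ge-12\eps\kf(L)\ \text{ for every interval }L,\qquad \nu(x)\ge\frac c\eps\,\psi\big(d(x,\partial I)\big)\ \text{ on each }I.
\]
\end{lem}

\begin{proof}
The function $\Phi(t)=\inf_{0<s\le1}\kf(s)(1+t/s)$ is concave and nondecreasing, and $\kf\le\Phi\le2\kf$ on $(0,1]$. Define $\Psi$ from $\kp$ in the same way. Consider all assignments $m$ of real masses to the cells, of total mass zero, such that
\[
-\eps\Phi(|L|)\le m(L)\le\eps^{-1}\Psi(|L|)\qquad\text{for every block }L.
\]
They form a nonempty compact set. Choose one which maximizes $m(B)$.

Call a block \emph{high} if the right inequality is an equality, and \emph{low} if the left one is. If two high blocks overlap or touch, their union is high. This follows from $m(L\cup L')=m(L)+m(L')-m(L\cap L')$ and concavity. The same is true of low blocks.

Suppose that some cell $a\subset B$ lies in no high block. Then every cell $b\not\subset B$ lies in a low block not containing $a$. Otherwise we could move a little mass from $b$ to $a$ and increase $m(B)$. Discard the cells of all low blocks not containing $a$, and let $K$ be the union of the remaining cells. Then $a\subset K\subset B$, and every component of $[0,1]\setminus K$ is low. Take gaps $J_i$ and arcs $I_i$ as in (\ref{mass}), cutting one of them at the origin if necessary. We get
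\[
0=m([0,1])\le2\eps^{-1}\sum\Psi(|I_i|)-\eps\sum\Phi(|J_i|),
\]
and (i) holds.

Otherwise the maximal high blocks $I$ cover $B$. They are disjoint. The complement of $I$ consists of at most two blocks, so $|I|/\eps\le m(I)\le2\eps\Phi(1)$. Spread the mass $m(I)$ over $I$ with density proportional to $\psi(d(x,\partial I))$. Spread the mass of every other cell uniformly. This defines $\nu$, and (\ref{reg}) gives the lower bound on $I$.

Now let $L\subset[0,1]$ be an interval. Removing from $L$ its intersection with any partly covered $I$ decreases $\int_L\nu$. What remains is a block on which $\nu$ and $m$ have the same mass, and at most two parts of cells on which $\nu$ is constant. By concavity each of the three contributes at least $-\eps\Phi(|L|)$. An arbitrary interval of $\R$ reduces, by periodicity, to at most two subintervals of $[0,1]$. This proves (ii).
\end{proof}

\sub{4.3}{The multiplier}

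\begin{lem}\label{main}
There is an $M$, depending only on $S$ and the weights, with the following property. For every quiet set $E_1$ of positive measure and every $\delta>0$, some set $K$, massive with constant $M$, lies in the $\delta$-neighborhood of $\T\setminus E_1$ and satisfies $|K\cap E_1|<\delta$.
\end{lem}

\begin{proof}
Place the origin at a density point of $E_1$, and let $h=1/N$. Call a cell \emph{bad} if it misses $E_1$, and \emph{good} otherwise. Let $B$ consist of the bad cells and their two nearest neighbors on each side. Then $B$ lies within $2h$ of $\T\setminus E_1$. By the density theorem, $|B\cap E_1|\to0$ as $N\to\infty$, and for large $N$ the first two and last two cells are good. So it suffices to exclude case (ii) of Lemma \ref{alt}, for some $\eps$ independent of $E_1$ and for all large $N$.

Assume (ii). Let $v$ be the Poisson integral of $\nu$, and put $G=e^{-v-i\tilde v}$. By Lemma \ref{P},
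\begin{equation}\label{Gup}
|G|\le e^{24\eps\ph(y)},\qquad y\le1.
\end{equation}
We require $48\eps\le c_2$. The primitive of $\nu$ is $O(\eps)$. So on each half-plane $y\ge y_1>0$ we have $G\to1$ as $\eps\to0$, uniformly in $E_1$ and $N$.

Put $g(d)=d\psi(d)/\ph(d)$. This function is continuous and nondecreasing, and $g(d)\le d$. Let $x\in I$ and $d=d(x,\partial I)$. Splitting (\ref{poi}) at $s=d$, and using (\ref{ker}) and Lemma \ref{P}, we get
\[
v(x+ig(d))\ge(c/\eps-24\eps)\psi(d).
\]
By (\ref{w2}), $|H|\le e^{C\psi(d)}$ at the same point. Hence for small $\eps$,
\begin{equation}\label{arch}
|HG|\le e^{-c/\eps}\qquad\text{at }x+ig(d).
\end{equation}

We now draw a closed contour $\Gamma$ on the cylinder. Suppose that $I$ contains a bad cell. Its first two and last two cells are good, since otherwise a cell adjacent to $I$ would lie in $B$, and the blocks would not be disjoint. Choose points $p,p'\in E_1$ in the second cell of $I$ and in the last but one. Over $[p,p']$ let $\Gamma$ be the arch $y=g(d(x,\partial I))$. Outside all these intervals let $\Gamma$ run at height $h$. Join the pieces by vertical segments over the points $p,p'$.

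The contour has length at most $3$ and lies in $0<y\le\max\{2h,C\eps^2\}$. On the arches we have (\ref{arch}). Every other point of $\Gamma$ satisfies $d(x,E_1)\le y\le2h$, so (\ref{quiet}) and (\ref{Gup}) apply there for large $N$. Thus
\begin{equation}\label{cont}
\Big|\int_\Gamma HGe_l\,dz\Big|\le3e^{-c/\eps}+3e^{-c_2\ph(2h)/2}.
\end{equation}

Let $\mathcal D$ be the region above $\Gamma$. Apply Green's formula to $f^*e_l$ in the half-plane, and to $HGe_l$ in $\mathcal D$. This gives
\[
c(-l)-\int_\Gamma HGe_l\,dz=2i\iint_{y>0}(1-G\mathbf 1_{\mathcal D})\,e_l\,\db f^*.
\]
By Lemma \ref{ext} and (\ref{Gup}), the integrand is dominated by the integrable function $Cy^{-1}e^{-c_1\ph(y)/2}$. Choose $y_1$ so that the strip $y<y_1$ contributes less than $|c(-l)|/3$. If $\eps$ is small and $N$ is large, then $\mathcal D$ contains $\{y\ge y_1\}$, and this region also contributes less than $|c(-l)|/3$. So does the right side of (\ref{cont}). This is a contradiction, and the choice of $\eps$ did not involve $E_1$.
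\end{proof}

\sub{4.4}{Proof of Theorems \ref{closed} and \ref{meas}}
Let $A\ne\T$ support $S$. Apply Lemma \ref{main} to $E_1=\{x:d(x,A)\ge\delta\}$. We get sets within $2\delta$ of $A$ which are massive with the same $M$. A Hausdorff limit point, as $\delta\to0$, is a massive subset of $A$.

Now let $S$ vanish a.e.\ on $E$. If $\eta(1)=\infty$, take $K$ from Lemma \ref{div}. Otherwise, Lemmas \ref{Q} and \ref{main} give sets $K_j$, massive with the same $M$, such that $|K_j\cap E|\to0$. Passing to a subsequence, assume that they converge to a massive set $K$. By Lemma \ref{conv}, the $\delta^2$-neighborhood of $K_j$ has measure at most $|K_j|+C\eta(\delta)+2\delta$. It contains $K$ for large $j$. Hence $|K\cap E|\le C\eta(\delta)+2\delta$ for every $\delta$, and $|K\cap E|=0$.\qed

\section{The critical size}

In this section we prove Theorem \ref{size}. Constants in the exponents now matter, so we build both the multiplier and the example explicitly. The assumptions on $\omega$ give $\omega/\tau\le\omega'\le2\omega/\tau$ a.e., and $c\tau\le\omega(\tau)\le C\tau^2$.

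\sub{5.1}{Proof of Theorem \ref{size}(i)}
Decreasing $\gamma$, we may assume $\omega(\tau)>\gamma\tau$ for large $\tau$. Fix $\frac12<b'<b<\gamma$, and let $\beta=b/\gamma<1$. In this proof
\[
\ph(t)=\omega(\log1/t)-\tfrac12\log(1/t)
\]
for small $t$, and $\ph$ is constant for larger $t$. Then $\ph(t)\ge c\log(1/t)$, and Lemma \ref{P} applies to $\ph$. This weight varies slowly: $\ph(\lambda t)/\ph(t)$ tends to $1$ as $t\to0$, and is at most $C(1+|\log\lambda|)^2$.

Take a large integer $k$, and then a much smaller $\delta>0$. Choose finitely many nonoverlapping dyadic intervals $I$ with $\sum h_\gamma(|I|)<\delta$, whose union contains $K$ in its interior. Let the measure $\sigma$ spread the mass $h_\gamma(|I|)$ uniformly over each $I$. For a dyadic interval $R$ with $\tau=\log(1/|R|)$, put
\[
D(R)=\frac{\sigma(R)}{|R|}e^{-\gamma\Omega(\tau)},\qquad W(R)=b\tau-\beta\omega(\tau)\big(1-D(R)\big).
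\]
If the density $\sigma(R)/|R|$ is held fixed, then
\[
\frac{dW}{d\tau}=-\beta(\omega'-\gamma)(1-D).
\]
Also $W$ is affine in the density. So when $D(R)<1$, the number $W(R)$ exceeds the mean of $W$ over the two halves of $R$ by some $\Delta(R)\ge0$.

Start from the intervals of length $2^{-k}$. If $\delta$ is small, they have $W<0$ and $D<1$. Bisect an interval whenever $0<D<1$. The process ends with a finite partition of $\T$. Denote by $Q$ its intervals with $D\ge1$, and by $X$ their union. Then $K$ lies in the interior of $X$, and $|X|<\delta$.

On an interval $R$ of the partition, descending from $R_0$ of length $2^{-k}$, put
\[
\nu_0=W(R)+\sum_{R\subsetneq R'\subset R_0}\Delta(R')-W(R_0).
\]
This step function has mean zero on each $R_0$, and $\nu_0\ge b\log(1/|Q|)$ on each $Q$. Its mean over any interval $R'$ met in the process is at least $W(R')\ge-\beta\ph(|R'|)$. Hence its mean over every dyadic interval $R$ is at least $-\beta\ph(|R|)$.

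Any interval $L$ is a union of dyadic intervals, with at most two of each length. Slow variation therefore gives $\int_L\nu_0\ge-C\kf(L)$, and $C$ may be replaced by $\beta+o(1)$ as $|L|\to0$. These bounds are uniform in $k$ and $\delta$.

Add to $\nu_0\,dx$ a point mass $|Q|$ at both ends of each $Q$. Let $v$ be the Poisson integral of the resulting measure, and let $G=e^{-v-i\tilde v}$. This is a bounded analytic function. By (\ref{poi}), for some $\beta'<1$,
\begin{equation}\label{G2}
|G(x+iy)|\le Ce^{\beta'\ph(y)}
\end{equation}
uniformly in $k$ and $\delta$. The primitive of $\nu_0$ is $O(\kf(2^{-k}))$. So $G\to1$ locally uniformly as $k\to\infty$ and $\delta\to0$.

Fix $l\ge1$. On the range $2^j\le n<2^{j+1}$, the sequence $c(-n-l)$ has $\ell^2$ norm $O(e^{-\ph(2^{-j})})$ by (\ref{om}). By (\ref{G2}), the Taylor coefficients $\widehat G(n)$ have norm $O(e^{\beta'\ph(2^{-j})})$ there. The products of these bounds are summable. Hence
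\begin{equation}\label{lim}
\int_\T fGe_l=\sum_{n\ge0}c(-n-l)\widehat G(n)\longrightarrow c(-l).
\end{equation}

We show that the same integral tends to zero. Over each $Q$ draw the arch $y=d/\ph(d)$, where $d=d(x,\partial Q)$. These arches have bounded slope. Put $\xi=|Q|/(d\ph(d))$. Split the Poisson integral of $\nu_0$ at $s=d$, and add the contribution of the nearest point mass. On the arch we get
\[
v\ge b\log\frac1{|Q|}-C+\frac\xi{2\pi}\ge b\log\frac\xi{|Q|}-C\ge b'\log\frac1y-C.
\]
The last step uses $\log\ph(d)=o(\log1/d)$. Thus $|G|\le Cy^{b'}$ on the arches.

The coefficients $c(n)$ are bounded. So on the line at height $y$ we have $\|F\|_2\le Cy^{-1/2}$ and $\|F'\|_2\le Cy^{-3/2}$. Integrating $\partial_y(y^{b'}F)$ shows that
\[
F^*(x)=\sup_{0<y\le1}y^{b'}|F(x+iy)|\in L^2(\T).
\]
Since $S$ vanishes off $K$, the function $F$ is analytic across $\T\setminus K$ and equals $-f$ there. The product $FG$ is bounded above the arches. Indeed, near an end of an arch the point mass contributes at least $c|Q|/(y\ph(y)^2)$ to $v$, while $|F|\le C/y$.

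By Cauchy's theorem, $\int_{\T\setminus X}fGe_l$ equals the integral of $FGe_l$ over the arches. Also $|G|\le1$ a.e.\ on $X$. Therefore
\[
\Big|\int_\T fGe_l\Big|\le\int_X(|f|+CF^*)\le C\sqrt\delta.
\]
With (\ref{lim}) this gives $f=0$. Then $F$ vanishes on an arc, and $S=0$.\qed

\sub{5.2}{Proof of Theorem \ref{size}(ii)}
We first build a Riesz product whose coefficients have the right $\ell^1$ norms on dyadic ranges. Then we spread them out by a quadratic change of variable. This use of curvature goes back to Kaufman \cite{Ka84}.

We may assume $\gamma>0$. Fix $\lambda>1$ and $b$ with $\lambda^3\gamma<b<\frac12$, and then a small $\eps>0$. For $j\ge j_0$, with $j_0$ large, put
\[
N_j=2^{\lfloor(1+\eps)^j\rfloor},\quad\tau_j=\log N_j,\quad L_j=\lambda^2\omega(\tau_j),\quad q_j=\lambda\gamma\,\frac{\tau_j-\tau_{j-1}}{\omega(\tau_j)}.
\]
Then $c/\tau_j\le q_j\le\eps$. Fix a function $0\le\chi\le1$, supported in $[-\frac12,\frac12]$, equal to $1$ for $|x|\le(1-\eps)/2$, and with $\|\chi^{(k)}\|_\infty\le C^{k+1}k!^2$. Its Fourier transform is $O(e^{-c\sqrt{|\xi|}})$. Let $\chi_q$ be the periodization of $\chi(x/q)$. Write $\|\cdot\|_A$ for the $\ell^1$ norm of the Fourier coefficients.

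\smallskip\emph{The factors.}
With $q=q_j$ and $L=L_j$, let
\[
O_j=\exp\Big(-L\big(\chi_q+i\tilde\chi_q-\textstyle\int\chi_q\big)\Big),\qquad T_j=a_jO_j\cdot(1-\chi_{(1-\eps)q}),
\]
where the constant $a_j$ makes $\int T_j=1$. Then $T_j$ vanishes on an arc of length $(1-\eps)^2q_j$. The function $O_j$ is analytic and has mean $1$. Its modulus is at most $e^{qL}$ everywhere, and at most $e^{-(1-q)L}$ on the support of $\chi_{(1-\eps)q}$. Also $|O_j'|\le C(L/q)|O_j|$.

Bound the $A$ norm by the $C^1$ norm. We get $a_j\to1$ and, for small $\eps$ and large $j_0$,
\begin{equation}\label{T}
\|T_j\|_A\le e^{b(\tau_j-\tau_{j-1})},\qquad\sum_{n<0}|\widehat T_j(n)|\le e^{-\lambda\omega(\tau_{j+1})}.
\end{equation}
The weight $e^{|qn|^{1/3}}$ defines an algebra norm in which $\chi_q$, $\tilde\chi_q$ and $\chi_{(1-\eps)q}$ are uniformly bounded. So $T_j$ has norm at most $e^{CL_j}$ in this algebra.

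\smallskip\emph{The product.}
Let $S_j(x)=\prod_{j_0\le i\le j}T_i(N_ix)$. By (\ref{T}), $\|S_j\|_A\le N_j^b$. With the weight $\exp|q_jn/N_j|^{1/3}$, the norm of $S_j$ is at most $e^{C\tau_j^2}$. Hence for some $\delta>0$,
\begin{equation}\label{tail}
\sum_{|n|\ge m}|\widehat S_j(n)|\le e^{-m^\delta},\qquad m\ge N_{j+1}/4.
\end{equation}

Let $N_j/4\le m<N_{j+1}/4$. For $i>j$, the frequencies $|n|\le2m$ of $S_i-S_{i-1}$ come only from frequencies of $S_{i-1}$ of modulus at least $N_i/2$. By (\ref{tail}), their total $\ell^1$ mass over all $i>j$ is $O(e^{-m^\delta})$. A frequency $n\le-m$ of $S_j$ requires either a negative frequency of $T_j$, or a frequency at most $-m$ of $S_{j-1}$. It follows from (\ref{T}) and (\ref{tail}) that $S_j$ converges to a distribution $S$ with
\begin{equation}\label{blocks}
\sum_{|n|\le2m}|\widehat S(n)|\le Cm^b,\qquad\sum_{m\le n\le2m}|\widehat S(-n)|\le Cm^be^{-\lambda\omega(\log m)}.
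\end{equation}
The same estimates show that $\widehat S(0)$ is close to $1$ if $j_0$ is large. So $S\ne0$.

The support of $S$ avoids the open arcs on which any of the factors vanishes. So it is covered by intervals of length $1/N_{j+1}$, of total length at most
\[
\prod_{i\le j}\big(1-(1-\eps)^2q_i+2N_i/N_{i+1}\big)\le Ce^{-\gamma'\Omega(\tau_{j+1})}.
\]
Here $\gamma'=\lambda\gamma-O(\eps)>\gamma$. Since $\Omega\to\infty$, the support has zero $\Lambda_\gamma$ measure.

\smallskip\emph{The change of variable.}
Translate $S$ so that $0$ is in its support, and let $\chi_0(x)=\chi(5x)$. Let $S^*$ be the image of $\chi_0S$ under $x\mapsto x+x^2$. It is nonzero, and its support has zero $\Lambda_\gamma$ measure. Its coefficients are
\[
c(n)=\sum_m\widehat S(m)A(m,n),\qquad A(m,n)=\int\chi_0(x)e^{2\pi i((m-n)x-nx^2)}\,dx.
\]
By van der Corput's lemma, $|A(m,n)|\le C|n|^{-1/2}$.

If $m/n\notin[\frac12,2]$, then $m-n-2nx$ has constant sign for $|x|\le\frac1{10}$, and its modulus is at least $c(|m|+|n|)$. Extend $\chi_0$ by $\sum_{p<k}\chi_0^{(p)}(x)(iy)^p/p!$, and apply Green's formula in the half-plane where the exponential decays. This gives $|A(m,n)|\le\|\chi_0^{(k)}\|_\infty\,(c(|m|+|n|))^{-k}$ for every $k\ge1$. Hence $|A(m,n)|\le Ce^{-c\sqrt{|m|+|n|}}$ for these $m,n$.

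With (\ref{blocks}) we obtain, as $n\to+\infty$,
\[
c(n)=O(n^{b-1/2}),\qquad c(-n)=O(e^{-\lambda\omega(\log(n/2))})=O(e^{-\omega(\log n)}).
\]
By \S2.4, the series $S^*$ converges to zero outside its support.\qed

\sub{5.3}{Remarks}
1. Condition (\ref{w2}) was used only for (\ref{arch}). It holds for every $\ph$ when $\psi(t^2)\le C\psi(t)$, and for every $\psi$ when $\ph\approx\psi$. It fails when $\psi$ is a negative power of $t$ and $\ph/\psi\to\infty$. In that range massiveness is still sufficient, but we do not claim that it is necessary.

2. Kozma and Olevski\u\i\ \cite{KO06} ask whether their construction still gives a null-series when its random shifts are omitted. Section 5.2 shows that their threshold can be reached without randomness. It does not settle the question for their particular function.

\end{document}
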